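\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\Decide}{\mathrm{Decide}}
\newcommand{\real}[1]{[\![#1]\!]}
\DeclareMathOperator{\ind}{ind}

\title{Smoothed Decidability of the Full First-order Theory\\ of Real Numbers with Smooth Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-order sentences over the real numbers that contain arbitrary smooth functions on boxes, accessible only through approximate values and bounds on their derivatives. Quantifiers, negation, equations and nesting of terms are unrestricted. We give an algorithm that never returns a wrong answer and that, after an arbitrarily small random perturbation of the functions, almost surely decides every sentence. For a fixed sentence and a perturbation of size $\sigma$, its expected running time grows more slowly than every positive power of $1/\sigma$. For analytic functions it is polynomial in $\log(1/\sigma)$. Outside a set of functions of infinite codimension, the algorithm terminates exactly on the robust inputs, and no algorithm can do without an exceptional set. The proofs rest on a structure theorem: the truth value of a sentence can change only when some Hermite interpolant of the functions meets a computable semialgebraic set of small dimension.
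\end{abstract}

\section{Introduction}

Tarski's algorithm decides every first-order sentence about addition and multiplication of real numbers~\cite{Tarski}. Further functions change the picture. The sine function on the whole line defines the integers. For the exponential function, decidability is tied to transcendental number theory~\cite{MW}. For a function known only through approximations, no algorithm can even confirm that it vanishes at a given point.

In applications the functions are uncertain anyway. So it is reasonable to ask for a \emph{quasi-decision procedure}: an algorithm that is always correct, but has to terminate only if small perturbations do not affect the answer. Franek, Ratschan and Zgliczynski~\cite{FRZ} found one for a fragment in which existential quantifiers are innermost and each existential block has either no equations or at least as many equations as variables. They also proved that, for functions given by interval oracles, the restriction on the number of equations cannot be dropped. They left open what can be done about arbitrary existential quantification, about narrower classes of functions, and about efficiency. They describe their approach as an analogue, for undecidable problems, of the smoothed analysis of Spielman and Teng~\cite{ST}.

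For smooth functions, we turn that analogy into a theorem about the whole first-order language. Our contributions are the following.
\begin{itemize}
\item We construct an algorithm that is correct on all smooth inputs and almost surely decides the \emph{entire} first-order theory of a randomly perturbed input. For each fixed sentence, its smoothed running time is polynomial. In a randomly perturbed family with finitely many parameters, it terminates on \emph{all} robust members (Theorem~\ref{thm:main}).
\item We show that every first-order sentence about smooth functions has a computable, finite-dimensional, semialgebraic discriminant (Theorem~\ref{thm:disc}).
\item We show that termination on all robust inputs is impossible, and that no finite order of smoothness suffices for the whole theory (Theorem~\ref{thm:limits}).
\end{itemize}
The admissible functions include $\exp$, $\sin$, and flows of smooth computable differential equations as functions of time, initial values and parameters. Only the function symbols are perturbed. Arithmetic and equality remain exact, and all occurrences of a symbol denote the same function.

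Our main tool is Hermite interpolation. Consider a semialgebraic condition on finitely many points and on the interpolant of $f$ at those points. Its \emph{index} is the number of free coordinates minus the number of independent equations, so a typical function satisfies no given condition of negative index. We show, by induction over formulas, that on the solutions of a condition of index $d$ a formula can change its truth value only where a condition of index less than $d$ is satisfied. For a sentence, this gives a condition of negative index. An algorithm can verify that $f$ stays away from that condition, and may then replace $f$ by a polynomial.

Section~\ref{sec:results} states the results and Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:hermite} collects properties of interpolation, and Section~\ref{sec:correct} proves correctness. Section~\ref{sec:disc}, the core of the paper, constructs the discriminant. Section~\ref{sec:term} proves the claims on termination and running time, and Section~\ref{sec:limits} the negative results. Sections~\ref{sec:related} and~\ref{sec:concl} discuss related work and conclude.

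\section{Statement of the Results}
\label{sec:results}

As an example, consider the sentence
\[ \forall x\in[0,1]\;\forall y\in[0,1]\;.\; f(x)=f(y)\rightarrow x=y. \]
Let $f$ move through the space of smooth functions. The truth value can change only at a moment when $f'(0)=0$, or $f'(1)=0$, or $f'(z)=f''(z)=0$ for some $z$. Each of these conditions has more equations than unknowns. Hence a random function satisfies none of them, and this can be verified from approximations. We will see that every sentence behaves in this way.

Fix function symbols of arities $m_1,\dots,m_s\geq 1$ and put $m=\max_i m_i$. Let $\F$ be the space of tuples $f=(f_1,\dots,f_s)$, where $f_i$ is the restriction to $[0,1]^{m_i}$ of a $C^\infty$ function on $\R^{m_i}$. Other boxes reduce to this case by rescaling. We write $\|f\|_r$ for the maximum, over the cubes, of the absolute values of all partial derivatives of the $f_i$ of order at most $r$. Let $E_D\subseteq\F$ be the space of tuples of polynomials of degree less than $D$ in each variable. For a vector, $|\cdot|$ is the maximum norm, and for an element of $E_D$ it is the maximum norm of the coefficients.

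A \emph{sentence} is any first-order sentence built from rational constants, $+$, $\cdot$, $=$, $<$ and the function symbols. Quantifiers range over $\R$, and each $f_i$ is taken to be zero outside its cube. Partial derivatives are first-order definable, so sentences may speak about them as well.

\begin{definition}
An \emph{oracle} for $f\in\F$ answers two kinds of queries. Given $i$, a rational point $x$ of the cube and $\ell\in\N$, it returns an integer within distance $1$ of $2^\ell f_i(x)$. Given $\rho\in\N$, it returns an integer $B(\rho)\geq\|f\|_\rho$. We call $B$ the \emph{bound function} of the oracle. A query counts as one step.
\end{definition}

If $f$ and its derivatives are uniformly interval computable in the sense of~\cite{FRZ}, then $f$ has a computable oracle.

\begin{definition}
A sentence $\varphi$ is \emph{robust at $f$} iff there are $r\in\N$ and $\eps>0$ such that $\varphi$ has the same truth value for all $g\in\F$ with $\|g-f\|_r<\eps$.
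\end{definition}

In~\cite{FRZ}, each occurrence of a term is perturbed separately. For smooth terms this is a special case of our setting: replace each term by a new symbol, applied to the variables in scope. Stability under small continuous perturbations then implies robustness in our sense.

\begin{definition}
The \emph{noise} is the random element $\xi\in\F$ with
\[ \xi_i(x)=\sum_{\nu\in\N^{m_i}} a_{i,\nu}\,\frac{x^\nu}{\nu!}, \]
where the $a_{i,\nu}$ are independent and uniformly distributed in $[-1,1]$.
\end{definition}

The noise does not depend on the sentence. Its components are entire functions, and $\|\xi\|_\rho\leq 3^m$ for all $\rho$.

\begin{theorem}
\label{thm:main}
There is an algorithm $\Decide$ that takes a sentence $\varphi$ and an oracle for a tuple of smooth functions, and has the following properties for every choice of oracles.
\begin{enumerate}[(a)]
\item If it terminates on $f\in\F$, then it returns the truth value of $\varphi$ for $f$, and $\varphi$ is robust at $f$.
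\item Let $f\in\F$ and $\sigma>0$. With probability one, it terminates on $f+\sigma\xi$ for every sentence.
\item Fix $\varphi$ and $B$. Let $0<\sigma\leq1$, let $\|f\|_\rho+3^m\leq B(\rho)$ for all $\rho$, and let the oracle for $f+\sigma\xi$ have bound function $B$. For every $\eps>0$, the expected running time is at most
\[ C\sigma^{-\eps}, \]
where $C$ depends only on $\varphi$, $B$ and $\eps$. If $B(\rho)\leq(A\rho)^{A\rho}$ for some $A\geq 1$ and all $\rho\geq1$, then the expected running time is at most
\[ C\,\bigl(\log(2/\sigma)\bigr)^{\kappa}, \]
where $C$ and $\kappa$ depend only on $\varphi$ and $A$.
\item Let $\sigma>0$, and let $(f_\lambda)_{\lambda\in[0,1]^n}$ be a family in $\F$ that is jointly smooth in $\lambda$ and the arguments. With probability one, the following holds simultaneously for all $\lambda$ and all $\varphi$: the algorithm terminates on $f_\lambda+\sigma\xi$ if and only if $\varphi$ is robust at $f_\lambda+\sigma\xi$.
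\end{enumerate}
\end{theorem}

By Cauchy's estimates, every $f$ that is analytic on the closed cubes has a bound function as in the second part of~(c). For such $f$, noise of size $2^{-\ell}$ gives expected time polynomial in $\ell$. Part~(d) is the precise meaning of ``infinite codimension'': a typical family, with any number of parameters, contains no robust input on which the algorithm fails.

To state the underlying structure theorem, let $y\in[0,1]^D$ be a tuple of nodes, possibly with repetitions. We denote by $I_yf\in E_D$ the result of Hermite interpolation of each $f_i$ at these nodes, in each variable in turn (see Section~\ref{sec:hermite}).

\begin{theorem}
\label{thm:disc}
From a sentence $\varphi$ one can compute $D\geq1$ and a closed semialgebraic set $\Delta\subseteq[0,1]^D\times E_D$, defined over $\Q$, such that $\dim\Delta<\dim E_D$ and the truth value of $\varphi$ is constant on every convex subset of
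\[ \{f\in\F\mid (y,I_yf)\notin\Delta\text{ for all }y\in[0,1]^D\}. \]
\end{theorem}

We call $\Delta$ the \emph{discriminant} of $\varphi$ and $D$ its \emph{order}. The last theorem marks the limits of Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:limits}
The following statements hold already for one unary symbol.
\begin{enumerate}[(a)]
\item No oracle algorithm is correct on all smooth inputs and terminates on all robust ones.
\item For every $k$ there is a computable $f\in C^k[0,1]$ such that no algorithm evaluating $f+\xi$ is always correct and terminates with positive probability on each sentence.
\end{enumerate}
\end{theorem}

\section{The Decision Procedure}
\label{sec:alg}

We use that real closed fields have effective quantifier elimination~\cite{Tarski}. We also use that, for a fixed number of variables, polynomial sentences can be decided in time polynomial in their length, degrees and coefficient sizes~\cite{Collins}.

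\subsection{Normal Form}

A formula is \emph{normal} if its variables range over $[0,1]$ and its atoms are sign conditions on rational polynomials in the variables and in terms $f_i(z_{j_1},\dots,z_{j_{m_i}})$ whose arguments are variables.

Every sentence can be effectively rewritten as a normal one. First unnest the terms, so that function symbols occur only in atoms $v=f_i(x)$ with variables $v,x$. Replace such an atom by
\[ [x\notin[0,1]^{m_i}\wedge v=0]\ \vee\ \exists u\in[0,1]^{m_i}\;.\;[u=x\wedge v=f_i(u)]. \]
Then substitute $(2t-1)/(t(1-t))$, with a new variable $0<t<1$, for each unbounded variable, and clear denominators. We assume from now on that this has been done.

\subsection{Polynomial Approximation}

\begin{lemma}
\label{lem:approx}
Given $r$, $N\geq 1$ and an oracle for $f$, one can compute a tuple $g_N\in E_{N+1}$ with rational coefficients and a number $\eta_N\in\Q\cup\{\infty\}$ with $\|f-g_N\|_r\leq\eta_N$. For fixed arities, $r$ and $B(1)$, the time is polynomial in $N$. The number $\eta_N$ depends only on $N,m,r,B$, and $\eta_N=O(N^{-b})$ for every $b$. If $B(\rho)\leq(A\rho)^{A\rho}$ for $\rho\geq 1$, then
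\[ \eta_N\leq 2^{\,2-N^{1/(2A+2)}}\qquad\text{for } N\geq N_0(m,r,A). \]
\end{lemma}

\begin{proof}
This is the usual analysis of Chebyshev interpolation~\cite{Trefethen}. Expand a component of $f$ as $\sum_\nu c_\nu T_\nu$, where the $T_\nu$ are products of Chebyshev polynomials shifted to $[0,1]$. After the substitution $x_j=(1+\cos\theta_j)/2$, the $\rho$-th derivative in any $\theta_j$ is bounded by $\rho^\rho B(\rho)$, by Fa\`a di Bruno's formula. Integration by parts gives $|c_\nu|\leq2^m\rho^\rho B(\rho)|\nu|^{-\rho}$ for $\nu\neq0$. Markov's inequality gives $\|T_\nu\|_r\leq(2|\nu|^2)^r$.

On the Chebyshev grid of degree $N$, each $T_\nu$ agrees with some $T_{\nu'}$ with $|\nu'|\leq N$. So, for $\rho>2r+m$, the interpolant on this grid has error in $\|\cdot\|_r$ at most
\begin{equation}
\label{eq:cheb}
2\sum_{|\nu|>N}|c_\nu|(2|\nu|^2)^r\ \leq\ m\,2^{2m+r}\rho^\rho B(\rho)\,N^{2r+m-\rho}.
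\end{equation}
Let $g_N$ be a rational approximation of the interpolant, within $2^{-N}$ in $\|\cdot\|_r$. It can be computed from polynomially many values of $f$, each with polynomially many bits. Let $\eta_N$ be $2^{-N}$ plus the minimum of the right side of~\eqref{eq:cheb} over all $\rho$ with $2r+m<\rho\leq N$ and $B(\rho)\leq N^\rho$. The empty minimum is $\infty$, and larger values $B(\rho)$ need not be read in full.

A fixed large $\rho$ gives the first estimate. For the second, take $\rho=\lfloor N^{1/(2A+2)}\rfloor$. Then $\rho^\rho B(\rho)\leq(A^AN^{1/2})^\rho$, and the right side of~\eqref{eq:cheb} is at most $2^{-\rho}$ for large $N$.
\end{proof}

\subsection{The Discriminant Test}

Let $\Delta$ be the discriminant of $\varphi$, of order $D$, and put $r=mD$. Define
\[ \delta_\varphi(f)=\min\Bigl\{1,\ \inf_{(y,P)\in\Delta}|I_yf-P|\Bigr\}. \]
Lemma~\ref{lem:hermite} below provides a computable integer $c\geq 1$ with $|I_yf|\leq c\|f\|_r$. Hence
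\begin{equation}
\label{eq:lip}
|\delta_\varphi(f)-\delta_\varphi(g)|\leq c\,\|f-g\|_r .
\end{equation}

\noindent\textbf{Algorithm} $\Test(\varphi,f)$
\begin{tabbing}
\hspace*{0.7cm}\=\hspace*{0.7cm}\=\hspace*{0.7cm}\=\kill
\>Compute $D$, $\Delta$, $r$ and $c$.\\
\>\textbf{for} $N=1,2,4,8,\dots$ \textbf{do}\\
\>\>Compute $g_N$ and $\eta_N$ by Lemma~\ref{lem:approx}.\\
\>\>\textbf{if} $\delta_\varphi(g_N)>c\,\eta_N$ \textbf{then}\\
\>\>\>\textbf{return} the truth value of $\varphi$ for $g_N$
\end{tabbing}

The coefficients of $I_yg_N$ are polynomials in $y$, obtained by division with remainder. So both the comparison and the evaluation of $\varphi$ are polynomial sentences. For fixed $\varphi$ they have a fixed number of variables, and their degrees and sizes are polynomial in $N$. Thus round $N$ takes time polynomial in $N$.

\subsection{Inputs on the Discriminant}

A sentence may be robust at a function that meets its discriminant. To handle such inputs we also test stronger sentences at nearby functions. For a sentence $\psi$, an integer $D\geq1$ and a rational $\eps>0$, let $\psi_{D,\eps}$ be the sentence
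\[ \text{``$\psi$ holds for $f+b$, for all $b\in E_D$ with $|b|\leq\eps$''}. \]
It is first-order, since $b$ has finitely many coefficients.

\medskip
\noindent\textbf{Algorithm} $\Decide(\varphi,f)$. Run the following computations in parallel, giving half of the steps to the first.
\begin{enumerate}
\item Run $\Test(\varphi,f)$, and return its result.
\item For all $\psi\in\{\varphi,\neg\varphi\}$, all $D\geq 1$, all rational $\eps>0$ and all rational $a\in E_D$ with $|a|\leq\eps$, run $\Test(\psi_{D,\eps},f+a)$. If one of these calls returns \emph{true}, report that $\psi$ holds.
\end{enumerate}

\section{Hermite Interpolation}
\label{sec:hermite}

For a smooth function $h$ of one variable and $y\in\R^D$, the Hermite interpolant is
\[ \sum_{j=1}^{D}h[y_1,\dots,y_j]\prod_{i<j}(X-y_i). \]
The divided differences are given by the Hermite--Genocchi formula~\cite{deBoor}:
\[ h[y_1,\dots,y_j]=\int h^{(j-1)}(t_1y_1+\dots+t_jy_j)\,dt, \]
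where the integral is over the simplex $t_i\geq0$, $\sum t_i=1$, with total mass $1/(j-1)!$. Applying this operator in each variable of each component defines the linear map $I_y\colon\F\to E_D$ for $y\in[0,1]^D$. For $D=0$ we put $E_0=\{0\}$.

Let $q_y(X)=\prod_j(X-y_j)$. On polynomials, $I_y$ is the remainder modulo $q_y(x_1),q_y(x_2),\dots$. In particular, it is the identity on $E_D$. The important point for us is that nothing singular happens when nodes collide.

\begin{lemma}
\label{lem:hermite}
Let $f\in\F$ and $y,y'\in[0,1]^D$.
\begin{enumerate}[(i)]
\item The map $y\mapsto I_yf$ is smooth. There is an integer $c$, computable from $m$ and $D$, with
\[ |I_yf|\leq c\|f\|_{mD},\qquad |I_yf-I_{y'}f|\leq c\|f\|_{mD}\,|y-y'|. \]
\item $I_yf$ does not depend on the order of the nodes, and it agrees with $f$ at all points whose coordinates are nodes. If $u$ is a subtuple of $y$, then $I_uI_yf=I_uf$.
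\item Let $P=I_{(y,y)}f$ be the interpolant with all nodes doubled. Then $u\mapsto I_uf$ and $u\mapsto I_uP$ have the same value and the same first derivatives at $u=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by differentiating under the integrals. The coefficients of $I_yf$ and their first derivatives involve derivatives of $f$ of order at most $m(D-1)+1\leq mD$, at points of the cubes.

Polynomials are dense in $\F$ for every norm $\|\cdot\|_r$. By (i), it therefore suffices to prove (ii) and (iii) for polynomial $f$. Then (ii) is a property of remainders. In (iii), each component of $f-P$ has the form $\sum_j q_y(x_j)^2h_j$ with polynomials $h_j$. Modulo the $q_u(x_j)$, this equals $\sum_j(q_y(x_j)-q_u(x_j))^2h_j$. Hence $I_u(f-P)=O(|u-y|^2)$.
\end{proof}

\section{Proof of Correctness}
\label{sec:correct}

Here we derive Theorem~\ref{thm:main}(a) from Theorem~\ref{thm:disc}.

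\begin{lemma}
\label{lem:test}
If $\Test(\varphi,f)$ terminates, then its result is correct and $\varphi$ is robust at $f$. It terminates at the latest in the first round with $2c\,\eta_N<\delta_\varphi(f)$. In particular, it terminates whenever $\delta_\varphi(f)>0$.
\end{lemma}

\begin{proof}
Suppose that round $N$ succeeds. The ball $\{h\in\F\mid c\|h-g_N\|_r<\delta_\varphi(g_N)\}$ is convex and open, and it contains $g_N$ and $f$. By~\eqref{eq:lip}, $\delta_\varphi$ is positive on it. By Theorem~\ref{thm:disc}, the truth value of $\varphi$ is constant on it.

If $2c\,\eta_N<\delta_\varphi(f)$, then~\eqref{eq:lip} gives $\delta_\varphi(g_N)>c\,\eta_N$, so round $N$ succeeds.
\end{proof}

This covers the first computation of $\Decide$. Suppose that $\Test(\psi_{D,\eps},f+a)$ returns \emph{true}. Then $\psi_{D,\eps}$ holds for $g+a$ whenever $g$ is close enough to $f$ in some norm $\|\cdot\|_r$. Choosing $b=-a$, we see that $\psi$ holds for all these $g$. This proves Theorem~\ref{thm:main}(a).

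\section{From Sentences to Discriminants}
\label{sec:disc}

This section proves Theorem~\ref{thm:disc}. All semialgebraic sets that we construct are defined over $\Q$. We use the following standard facts~\cite[Chapters~4 and~7]{vdD}.
\begin{itemize}
\item A nonempty semialgebraic set $X$ satisfies $\dim(\overline X\setminus X)<\dim X$. Consequently, closure preserves dimension, and the relative boundary in $X$ of a semialgebraic subset has dimension less than $\dim X$.
\item If all fibers of a semialgebraic surjection $X\to Y$ have dimension $j$, then $\dim X=\dim Y+j$.
\item If $\dim X\leq n$, then the points of $X$ near which $X$ is a $C^1$ submanifold of dimension $n$ form a relatively open semialgebraic subset. Its complement in $X$ has dimension less than $n$.
\end{itemize}
The sets mentioned here, and the tangent spaces of the submanifolds, have first-order definitions. So they can be computed by quantifier elimination.

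\subsection{Conditions and Their Index}

For $z\in[0,1]^p$ and $k\geq1$, let $I^k_z\colon\F\to E_{kp}$ be interpolation at the nodes $z_1,\dots,z_p$, each repeated $k$ times.

\begin{definition}
A \emph{condition} on the variables $z=(z_1,\dots,z_p)$, of \emph{level} $k$, is a semialgebraic set $S\subseteq[0,1]^p\times E_{kp}$. Its \emph{index} is
\[ \ind S=\dim S-\dim E_{kp}, \]
with $\ind\emptyset=-\infty$. For a finite-dimensional subspace $V\subseteq\F$, its \emph{solution set} is
\[ \real S=\{(f,z)\in V\times[0,1]^p\mid (z,I_z^kf)\in S\}. \]
\end{definition}

None of our constructions will depend on $V$. Statements about solution sets are meant for all \emph{large} $V$, that is, for all $V$ that contain $E_{D}$ for some sufficiently large $D$ determined by the construction.

Extend a basis of $V$ smoothly beyond the cubes, keeping the elements of $E_{kp}$ polynomial. Then
\[ \Phi\colon V\times\R^p\to\R^p\times E_{kp},\qquad \Phi(f,z)=(z,I^k_zf), \]
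is smooth. It is a submersion, because $I_z^k$ is the identity on $E_{kp}\subseteq V$. Hence, if $S$ is a $C^1$ submanifold, then $\real S=\Phi^{-1}(S)$ is a $C^1$ submanifold with
\begin{equation}
\label{eq:dim}
\dim\real S=\dim V+\ind S.
\end{equation}
For $V=E_D$ with $D\geq kp$, the map $\Phi$ is polynomial and its fibers are affine spaces of equal dimension. In this case $\real S$ is semialgebraic and~\eqref{eq:dim} holds for every $S$.

By Lemma~\ref{lem:hermite}(ii), a condition can be pulled back to a higher level without changing its solution set or its index. In the same way, we can add an unconstrained variable, which raises the index by one. Both operations preserve closedness. So we can form unions and intersections of conditions, and every normal atom is a condition. From~\eqref{eq:dim} for $V=E_D$ we get the following.

\begin{lemma}
\label{lem:index}
Let $S$ be a condition on $z$ and $T$ a condition on $(z,w)$. If, for all large $V$, forgetting $w$ maps $\real T$ into $\real S$ with discrete fibers, then $\ind T\leq\ind S$.\qed
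\end{lemma}

\begin{definition}
A \emph{$d$-set} over $z$ is the projection to $V\times[0,1]^p$ of $\real T$, where $T$ is a closed condition of index at most $d$ on variables $(z,w)$, and $w$ has any length. To compute a $d$-set means to compute $T$.
\end{definition}

A $d$-set is closed, because $w$ ranges over a compact set. Forgetting some of the variables $z$ turns a $d$-set into a $d$-set. A finite union of $d$-sets is a $d$-set: pad the tuples $w$ to equal length by variables that are required to be zero.

\subsection{A Covering Lemma}

Between two conditions of the same index, a projection should have finite fibers almost everywhere. The next lemma makes this precise. A \emph{finite covering} is a map that is, locally on the target, the projection from a product with a finite discrete set, possibly empty.

\begin{lemma}
\label{lem:cover}
Let $S$ be a condition on $z$ and $T$ a closed condition on $(z,w)$, both of index at most $d$. Let $\pi(f,z,w)=(f,z)$. One can compute a condition $T_0$ on $(z,w)$ and a $(d-1)$-set $Z$ over $z$ such that, for all large $V$:
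\begin{enumerate}[(i)]
\item $\pi$ maps $\real{T_0}$ into $\real S$ with discrete fibers;
\item over $\real S\setminus Z$, the sets $\real T$ and $\real{T_0}$ coincide, and $\pi$ restricts to a finite covering of $\real S\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S^\circ$ be the set of points near which $S$ is a $C^1$ submanifold of index exactly $d$. Let $T'$ be a condition, of some level $k$, with
\[ \real{T'}=\real T\cap\pi^{-1}\real{S^\circ}. \]
Then $\ind T'\leq d$. Let $T^\circ$ be the set of points near which $T'$ is a $C^1$ submanifold of index exactly $d$. By~\eqref{eq:dim}, $\pi$ restricts to a map $\real{T^\circ}\to\real{S^\circ}$ between $C^1$ manifolds of the same dimension $\dim V+d$.

At a point $(f,z,w)$, the kernel of the differential of this map is
\[ K=\bigl\{\dot w\bigm| \bigl(0,\dot w,\partial_w(I^k_{(z,w)}f)\,\dot w\bigr)\text{ is tangent to $T^\circ$ at }(z,w,I^k_{(z,w)}f)\bigr\}. \]
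By Lemma~\ref{lem:hermite}(iii), $K$ does not change if $f$ is replaced by the polynomial tuple $I^{2k}_{(z,w)}f$. Thus $K$ depends semialgebraically on $(z,w,I^{2k}_{(z,w)}f)$.

Pull $T'$ back to level $2k$, and partition the result into finitely many semialgebraic classes:
\begin{itemize}
\item the \emph{singular} class of points that do not lie over $T^\circ$;
\item the class $T_0$ of points over $T^\circ$ with $K=0$;
\item for $n\geq1$ and each $j$, the class of points over $T^\circ$ where $\dim K=n$ and $\dot w_j$ is the first coordinate that does not vanish identically on $K$.
\end{itemize}
Let $W$ be the union of the singular class and the relative boundaries of all classes. Both $W$ and $S\setminus S^\circ$ have index less than $d$. So
\[ Z=\pi\real{\overline W}\ \cup\ \real{\overline{S\setminus S^\circ}} \]
is a $(d-1)$-set.

At each point of $\real{T_0}$, the map $\real{T^\circ}\to\real{S^\circ}$ is a local diffeomorphism, by the inverse function theorem. This proves (i).

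Now let $x\in\real S\setminus Z$. Then $x\in\real{S^\circ}$, so the fiber $Y$ of $\real T$ over $x$ is also the fiber of $\real{T'}$. It is compact, because $T$ is closed. It does not meet $\real W$. Hence $Y\subseteq\real{T^\circ}$, and the class is constant on a neighborhood in $\real{T'}$ of each point of $Y$. In particular, each class meets $Y$ in a compact set.

Consider the part of $Y$ in the class given by $n\geq1$ and $j$. Near its points, $\pi$ has constant rank on $\real{T^\circ}$. By the constant rank theorem, this part is a $C^1$ manifold without boundary, with tangent spaces $K$. The function $w_j$ has no critical point on this compact manifold, so the manifold is empty. Therefore $Y\subseteq\real{T_0}$.

The set $\real S\setminus Z$ is open in the manifold $\real{S^\circ}$. We have shown that, over this set, the restriction of $\pi$ to $\real T$ is a local homeomorphism. It is also proper, since $T$ is closed and $w$ ranges over a cube. Hence it is a finite covering.
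\end{proof}

\subsection{Connectives and Quantifiers}

\begin{lemma}
\label{lem:induction}
Let $\psi$ be a normal formula whose free variables are among $z$, and let $S$ be a condition on $z$ of index at most $d$. One can compute a $(d-1)$-set $Z$ over $z$ such that, for all large $V$, the truth value of $\psi$ is a locally constant function of $(f,z)\in\real S\setminus Z$.
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $z$, $S$ and $d$ simultaneously.

An atom defines a semialgebraic subset of $S$. Its relative boundary $W$ has index less than $d$. Since $\Phi$ is continuous, $Z=\real{\overline W}$ has the required property. For a negation we keep $Z$. For a conjunction or disjunction we take the union of the two sets.

It remains to treat $\psi\equiv\exists t\in[0,1]\;.\;\chi(z,t)$. We apply the induction hypothesis for $\chi$ twice.

\emph{Step 1: break points.} Add $t$ to $S$ as an unconstrained variable. This gives a condition of index at most $d+1$ with solution set $\real S\times[0,1]$. By induction, there is a closed condition $T$ on variables $(z,t,w)$, of index at most $d$, such that $\chi$ is locally constant on $\real S\times[0,1]$ outside the projection of $\real T$. Enlarge $T$ by the condition ``$\overline S$ holds, $t\in\{0,1\}$ and $w=0$''. It is still closed and of index at most $d$. Apply Lemma~\ref{lem:cover}, with $(t,w)$ in place of $w$, to obtain $T_0$ and a $(d-1)$-set $Z_1$.

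For $x\in\real S\setminus Z_1$, let $H(x)$ be the set of $t$-coordinates of the points of $\real T$ over $x$. This is a finite set containing $0$ and $1$. The truth value of $\chi(x,t)$ is constant on each open interval between consecutive elements of $H(x)$. Hence
\begin{equation}
\label{eq:mid}
\psi(x)\quad\Longleftrightarrow\quad \chi\Bigl(x,\frac{t+t'}2\Bigr)\text{ for some }t,t'\in H(x),
\end{equation}
where $t=t'$ is allowed.

\emph{Step 2: test points.} Let $U$ be the condition on $(z,v,t,w,t',w')$ which says that $T_0$ holds for $(z,t,w)$ and for $(z,t',w')$, and that $2v=t+t'$. By Lemma~\ref{lem:cover}(i), the projection $\real U\to\real S$ has discrete fibers. So $\ind U\leq d$ by Lemma~\ref{lem:index}. The induction hypothesis, applied to $\chi(z,v)$ and $U$, gives a $(d-1)$-set outside which $\chi(z,v)$ is locally constant on $\real U$. Let $Z_2$ be the projection of that set to the variables $(f,z)$, and put $Z=Z_1\cup Z_2$.

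Over $\real S\setminus Z$, the set $\real U$ is homeomorphic to the fiber product of a finite covering with itself. So it is a finite covering, and $\chi(z,v)$ is locally constant on it. By~\eqref{eq:mid}, $\psi$ holds at $x$ iff $\chi(z,v)$ holds at some point of the fiber over $x$. Hence $\psi$ is locally constant on $\real S\setminus Z$.
\end{proof}

The number of break points depends on $f$ and is not bounded. The construction remains finite because each test point involves only two of them.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Apply Lemma~\ref{lem:induction} to $\varphi$ and the trivial condition on no variables, which has index $0$ and solution set $V$. We obtain a closed condition $T\subseteq[0,1]^p\times E_{kp}$ of negative index, and by padding we may assume $p\geq1$. Put $D=kp$, and let $\Delta$ be the image of $T$ under the embedding that repeats each coordinate $z_j$ exactly $k$ times. Then $\Delta$ is closed and $\dim\Delta<\dim E_D$.

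Suppose that no $h$ on the segment between $f$ and $g$ satisfies $(y,I_yh)\in\Delta$ for any $y$. Choose a large $V$ containing $f$ and $g$. The segment misses the $(-1)$-set defined by $T$. So the truth value of $\varphi$ is locally constant on the segment, and hence constant.
\end{proof}

\section{Proof of Termination}
\label{sec:term}

\subsection{Distance to the Discriminant}

\begin{lemma}
\label{lem:volume}
Let the discriminant of $\varphi$ have order $D$, and let $D'\geq D$ and $R>0$. There is a constant $C$ such that, for all $h\in\F$ with $\|h\|_{mD}\leq R$ and all $0<t<1$,
\[ \operatorname{vol}\{a\in E_{D'}\mid |a|\leq R,\ \delta_\varphi(h+a)\leq t\}\leq Ct. \]
\end{lemma}

\begin{proof}
By Fubini's theorem we may assume $D'=D$, moving the other monomials into $h$ and enlarging $R$. Put $e=\dim E_D$. We have $I_y(h+a)=I_yh+a$. Since $\Delta$ is closed, every $a$ in the set is within distance $t$ of a point $P-I_yh$ with $(y,P)\in\Delta$. Here $|P|\leq R':=cR+R+1$.

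A bounded semialgebraic set of dimension at most $e-1$ can be covered by $O(t^{-(e-1)})$ balls of radius $t$~\cite[Chapter~5]{YC}. Apply this to $\Delta\cap\{|P|\leq R'\}$. By Lemma~\ref{lem:hermite}(i), the map $(y,P)\mapsto P-I_yh$ is Lipschitz with constant $1+cR$. So our set is covered by $O(t^{-(e-1)})$ balls of radius $O(t)$ in the $e$-dimensional space $E_D$.
\end{proof}

Let $\delta=\delta_\varphi(f+\sigma\xi)$, and condition on all coefficients of $\xi$ at monomials outside $E_D$. The remaining part of $\sigma\xi$ is uniformly distributed in a box in $E_D$ whose volume is a constant times $\sigma^e$. Lemma~\ref{lem:volume} gives
\begin{equation}
\label{eq:tail}
\Pr[\delta\leq t]\leq C\,t\,\sigma^{-e}\qquad(0<t<1).
\end{equation}
For $\sigma\leq1$, the constant depends only on $\varphi$ and a bound on $\|f\|_{mD}$. For every $\sigma>0$ it follows that $\delta>0$ almost surely. There are countably many sentences, so Lemma~\ref{lem:test} proves Theorem~\ref{thm:main}(b).

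\subsection{Running Time}

Round $N$ of $\Test$ takes time polynomial in $N$, and $N$ doubles in each round. By Lemmas~\ref{lem:approx} and~\ref{lem:test}, the running time of $\Decide$ is therefore $O(\delta^{-\theta})$ for every $\theta>0$, with a constant depending only on $\varphi$, $B$ and $\theta$. If $B(\rho)\leq(A\rho)^{A\rho}$, the time is $O((\log(2/\delta))^\kappa)$, with constant and exponent depending only on $\varphi$ and $A$.

Put $X=\min\{1,\delta/\sigma^e\}$. Then $\delta\geq\sigma^eX$, and~\eqref{eq:tail} gives $\Pr[X\leq t]\leq Ct$ for $0<t<1$. Hence the expectations of $X^{-\theta}$, for $\theta<1$, and of $(\log(2/X))^\kappa$ are bounded independently of $f$ and $\sigma$. The expected running time is thus $O(\sigma^{-e\theta})$ in the first case and $O((\log(2/\sigma))^\kappa)$ in the second. Taking $\theta=\min\{1/2,\eps/e\}$ proves Theorem~\ref{thm:main}(c).

\subsection{Robust Members of Families}

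We now prove Theorem~\ref{thm:main}(d). Termination implies robustness by part (a). For the converse, we show that failure on a robust input imposes $n+1$ constraints on separate blocks of coefficients of the noise. A family with $n$ parameters cannot meet them all.

Suppose that $\psi\in\{\varphi,\neg\varphi\}$ is true and robust at $F=f_\lambda+\sigma\xi$, and that $\Decide(\varphi,F)$ does not terminate. Put $D_0=1$. For $i=0,\dots,n$, choose a rational $\eps_i>0$ such that $\psi$ holds for $F+b$ whenever $b\in E_{D_i}$ and $|b|\leq2\eps_i$. Let $\delta_i$ be the distance function $\delta_{\psi_{D_i,\eps_i}}$. Let $D_{i+1}$ be $D_i$ plus the order of the discriminant of $\psi_{D_i,\eps_i}$.

The sentence $\psi_{D_i,\eps_i}$ holds for $F+a$ whenever $a\in E_{D_i}$ and $|a|\leq\eps_i$. So none of the corresponding calls of $\Test$ terminates. By Lemma~\ref{lem:test} and continuity,
\begin{equation}
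\label{eq:bad}
\delta_i(f_\lambda+\sigma\xi+a)=0\qquad\text{for all } i\leq n\text{ and all } a\in E_{D_i}\text{ with }|a|\leq\eps_i.
\end{equation}
There are only countably many choices of $\psi,\eps_0,\dots,\eps_n$. We fix one, and show that with probability one no $\lambda$ satisfies~\eqref{eq:bad}.

Let $0<t<1$. By~\eqref{eq:lip}, there is a grid of $O(t^{-n})$ parameters, independent of $\xi$, such that~\eqref{eq:bad} for some $\lambda$ implies the same statement for a grid point with ``$\leq t$'' in place of ``$=0$''. Fix a grid point $\lambda$. Let $\xi^{(i)}$ be the part of $\xi$ formed by the monomials outside $E_{D_i}$. Let $G_i$ be the event that
\[ \operatorname{vol}\{b\in E_{D_i}\mid |b|\leq\sigma+\eps_i,\ \delta_i(f_\lambda+\sigma\xi^{(i)}+b)\leq t\}\ \geq\ (2\eps_i)^{\dim E_{D_i}}. \]
The relaxed form of~\eqref{eq:bad} implies $G_0\cap\dots\cap G_n$, as one sees by taking $b=\sigma(\xi-\xi^{(i)})+a$.

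The event $G_i$ depends only on $\xi^{(i)}$. Condition on $\xi^{(i+1)}$, and apply Lemma~\ref{lem:volume} with $h=f_\lambda+\sigma\xi^{(i+1)}$ and $D'=D_{i+1}$. By Fubini's theorem, the values of $\sigma(\xi^{(i)}-\xi^{(i+1)})$ for which $G_i$ holds form a set of volume $O(t)$. This random vector has bounded density and is independent of $\xi^{(i+1)}$. So
\[ \Pr[G_i\mid\xi^{(i+1)}]=O(t), \]
uniformly in $\lambda$ and $\xi^{(i+1)}$. The events $G_{i+1},\dots,G_n$ depend only on $\xi^{(i+1)}$. Successive conditioning therefore gives $\Pr[G_0\cap\dots\cap G_n]=O(t^{n+1})$. The sum over the grid is $O(t)$, and we let $t$ tend to zero. This completes the proof of Theorem~\ref{thm:main}.

\section{Limitations on Generalization}
\label{sec:limits}

We use Matiyasevich's theorem~\cite{Mat}: it is undecidable whether an integer polynomial $p$ has a zero with coordinates in $\N$. Since the existence of such a zero is semi-decidable, its absence is not.

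\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(a) Let $\chi(h)$ be the formula
\begin{multline*}
0<h\leq1\ \wedge\ f(0)=0\ \wedge\ [\forall x\in(0,h)\;.\;f(x)\neq0]\\
\wedge\ [\forall x\in[0,1-h]\;.\;f(x)=0\leftrightarrow f(x+h)=0].
\end{multline*}
It says that the zeros of $f$ in $[0,1]$ are exactly the multiples of $h$. For a polynomial $p$ in $n$ variables, let
\[ \varphi_p\equiv\exists h\;\exists x\in[0,1]^n\;.\;\chi(h)\wedge\bigwedge_j f(x_j)=0\wedge p(x/h)=0. \]
This sentence is false for $f=0$. If $p$ has no zero in $\N^n$, then it is false for every $f$, and so it is robust at $0$. If $p$ has such a zero, then for a large integer $M$ it is true for $\eps\sin(\pi Mx)$, for every $\eps>0$.

Run a hypothetical algorithm on $\varphi_p$, with the oracle for $f=0$ that returns the value $0$ and the bound $1$ on all queries. In the first case it terminates. In the second case it cannot terminate, because any finite set of answers is also valid for $\eps\sin(\pi Mx)$ with small $\eps$. So it would semi-decide the absence of zeros, a contradiction.

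(b) Let $f(x)=\sum_{j\geq2}2^{-j}|x-1/j|^{2k+1}$. This function is computable and of class $C^{2k}$. For every value of $\xi$, the points of $(0,1)$ where the $2k$-th derivative of $f+\xi$ is not differentiable are exactly the points $1/j$. So a single formula defines $\N$ for all $\xi$. Hence from $p$ we can compute a sentence that, for all $\xi$, holds iff $p$ has a zero in $\N^n$.

Evaluations of $f+\xi$ can be simulated from a stream of random bits, reading finitely many bits per query. If a correct algorithm terminated with positive probability on each sentence, a search through all finite bit strings would find a terminating run. This would decide whether $p$ has a zero.
\end{proof}

\section{Related Work}
\label{sec:related}

Ratschan~\cite{Ratschan06} gave a procedure for quantified inequalities that terminates on robust inputs. The $\delta$-decision procedures of Gao, Avigad and Clarke~\cite{GAC} accept all bounded sentences, but decide them only up to a numerical relaxation, and do not verify that an equation has a solution. Franek, Ratschan and Zgliczynski~\cite{FRZ} verify equations by the topological degree. Franek and Kr\v{c}\'al~\cite{FK} treat underdetermined existential systems by computational homotopy theory, with both decidability and undecidability results. Lipparini and Ratschan~\cite{LR} handle those underdetermined systems that remain robust after instantiating some variables. Robustness assumptions also underlie recent work on theories with function variables~\cite{Ratschan23} and on hybrid systems~\cite{AP}. The procedure of~\cite{FRZ} needs only continuity and covers all robust inputs in its fragment. Theorem~\ref{thm:main} needs smoothness and omits a set of infinite codimension. In exchange it covers the full language and bounds the running time.

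The closest results come from model theory. Grigoriev~\cite{Grigoriev} proved that a generic smooth function on a cube generates an o-minimal structure. Le~Gal~\cite{LeGal} gave an explicit transcendence condition on multijets that implies this for functions of one variable. Our conditions of negative index express the same kind of genericity. D.~J.~Miller~\cite{Miller} constructed decidable expansions of the real field by generic families of quasianalytic functions, and Jones and Servi~\cite{JS} did so with a generic power function. In those decidability results, genericity is a hypothesis on the functions. Theorem~\ref{thm:disc} extracts from each sentence a single genericity condition that is open and can be verified from approximations. This is what yields correctness on all inputs and the quantitative estimates.

It also gives an almost-sure form of Grigoriev's theorem. By Lemma~\ref{lem:test} and~\eqref{eq:tail}, almost surely $f+\sigma\xi$ satisfies every sentence that holds for all polynomial tuples. Among these are the sentences saying that, for all parameters, a given formula defines a subset of $\R$ with bounded and discrete boundary.

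Several ingredients of our proofs have earlier sources. Multijet transversality goes back to Thom and Mather; see~\cite{GG}. Kaloshin and Hunt~\cite{KH} use Newton interpolation to control random perturbations at colliding points. The elimination of positive-dimensional fibers in Lemma~\ref{lem:cover} is a form of fiber cutting, as in Gabrielov's theorem of the complement~\cite{Gabrielov}. Testing at midpoints of pairs is due to Ferrante and Rackoff~\cite{FR}. Lerario and Stecconi~\cite{LS} replace a smooth function by a polynomial, with degree controlled by the distance to a discriminant, in order to study the topology of its zero set. Bounding condition numbers by volumes of tubes is a standard method of smoothed analysis~\cite{BC}.

\section{Conclusion}
\label{sec:concl}

For smooth functions, the obstacles to deciding first-order sentences over the reals lie on a thin set that has a finite algebraic description for each sentence. An arbitrarily small random perturbation avoids this set, and an algorithm can verify that it has done so. No restriction on quantifiers or on the number of equations is needed.

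Our time bounds hold for a fixed sentence. Their constants and exponents grow very quickly with the sentence, and we make no claim of practical efficiency. It would be useful to find the smallest possible order of a discriminant. It also remains open whether similar results hold when the noise is applied to a vector field and the sentence speaks about its flow.

\end{document}
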